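\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\pagestyle{plain}
\title{Necessary and sufficient conditions for the $C^{0}$-regularity of solutions of elliptic equations with distributional coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuity of weak solutions of $-\dv(A\nabla u)+Vu=-\dv\vec f+g$, where $A$ is only bounded and measurable and $V$ is a distribution or a more general operator. Liang, Wang and Zhou proved continuity at a point when the local form bound of $V$ has Dini decay. We replace this sufficient condition by necessary and sufficient ones. Under square Dini decay, continuity is decided by the Green potential $h$ of $V$. Under decay at an arbitrary rate, it is decided by an explicit series, whose first $N$ terms suffice when the $(N+1)$-st power of the form bound is Dini; this exponent is optimal for every $N$. For form bounded distributions we assume no decay at all. We prove two-sided exponential estimates for solutions, and show that all solutions are continuous for all coupling constants if and only if $h$ is continuous and $|\nabla h|^2$ is in the Kato class.
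\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the continuity of $W^{1,2}$ weak solutions of
\begin{equation}\label{eq}
Lu+Vu=F,\qquad L=-\dv(A\nabla\,\cdot\,),\qquad F=-\dv\vec f+g,
\end{equation}
in dimension $n\ge3$. The matrix $A$ is real, symmetric and measurable, with $\Lambda^{-1}|\xi|^2\le A\xi\cdot\xi\le\Lambda|\xi|^2$. As the question is local, we let $V:W^{1,2}(B_2)\to W^{-1,2}(B_1)$ be a real bounded linear operator and $F\in W^{-1,2}(B_1)$.

The basic case is multiplication by a distribution. Maz'ya and Verbitsky \cite{MV} proved that a distribution on $\mathbb R^n$ is form bounded with respect to the Dirichlet integral exactly when it equals $\dv\vec\Gamma$ with $|\vec\Gamma|^2$ an admissible measure. Accordingly we call $V$ a \emph{potential} if
\begin{equation}\label{pot}
\langle V\psi,\varphi\rangle=-\int\vec\Gamma\cdot\nabla(\psi\varphi),\qquad\text{where}\quad
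\int|\vec\Gamma|^2\phi^2\le C_V^2\int|\nabla\phi|^2\quad\text{for all }\phi\in C_0^\infty(\mathbb R^n).
\end{equation}
A potential is \emph{subcritical} if, for some $\gamma>0$,
\begin{equation}\label{sub}
\int A\nabla\varphi\cdot\nabla\varphi+\langle V\varphi,\varphi\rangle\ge\gamma\int|\nabla\varphi|^2\qquad\text{for all }\varphi\in W_0^{1,2}(B_1).
\end{equation}
For any potential $V$, the multiple $tV$ is subcritical when $|t|$ is small. Jaye, Maz'ya and Verbitsky \cite{JMV} showed that subcritical potentials have positive $W^{1,2}_{\rm loc}$ solutions, which may be unbounded.

When $V$ is a function, the classical sufficient condition for continuity is the Kato condition; see Aizenman and Simon \cite{AS} and Chiarenza, Fabes and Garofalo \cite{CFG}. It involves only $|V|$. For distributional coefficients, Liang, Wang and Zhou \cite[Theorem 1.1]{LWZ} considered $L=-\Delta$ and operators satisfying, for $0<r\le1$ and $\varphi\in W_0^{1,2}(B_r)$,
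\begin{equation}\label{om}
|\langle V\psi,\varphi\rangle|\le\omega(r)\big(r^{-1}\|\psi\|_{L^2(B_{2r})}+\|\nabla\psi\|_{L^2(B_{2r})}\big)\|\nabla\varphi\|_{L^2(B_r)}.
\end{equation}
Here $\omega$ is positive and nondecreasing. This class also contains drifts and perturbations of the leading part. They proved that $u$ is continuous at $0$ in the $L^2$ sense if $\int_0^1\omega(r)\,dr/r<\infty$ and $\vec f,g$ have a similar Dini decay. Their boundary version is \cite{LWZ2}. Our aim is to find conditions that are necessary as well as sufficient.

We need some notation. For $T\in W^{-1,2}(B_1)$, $u\in L^2(B_1)$ and $0<r\le1$, put
\[
[T]_r=r^{1-\frac n2}\sup_{0\ne\varphi\in W^{1,2}_0(B_r)}\frac{|\langle T,\varphi\rangle|}{\|\nabla\varphi\|_{L^2}},\qquad
\bar u(r)=\frac1{|B_r|}\int_{B_r}u,\qquad \|u\|_{(r)}=\Big(\frac1{|B_r|}\int_{B_r}|u|^2\Big)^{\frac12}.
\]
We say that $u$ is \emph{continuous at $0$} if $\|u-K\|_{(r)}\to0$ as $r\to0$ for some constant $K$, called its value at $0$. A \emph{local solution} is a function $u\in W^{1,2}(B_2)$ that satisfies the equation weakly in some ball $B_\rho$, $\rho\le1$. Let $G:W^{-1,2}(B_1)\to W_0^{1,2}(B_1)$ be the inverse of $L$, and set
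\[
h=G(V1),\qquad z=GF,
\]
where $V1$ is $V$ applied to the constant $1$. Note that \eqref{om} gives $[V1]_r\le C\omega(r)$. Below, $\varepsilon_0>0$ depends only on $n$ and $\Lambda$.

\begin{thm}\label{T1}
Assume that
\begin{equation}\label{sq}
\int_0^1\big([V1]_r^2+[F]_r^2\big)\frac{dr}r<\infty,
\end{equation}
and that one of the following holds:
\begin{itemize}
\item[(H1)] $V$ satisfies \eqref{om} with $\omega(0+)<\varepsilon_0$ and $\int_0^1\omega(r)\big([V1]_r+[F]_r\big)\,dr/r<\infty$;
\item[(H2)] $V$ is a subcritical potential.
\end{itemize}
{\rm(a)} Let $F=0$. For every local solution there is a constant $K$ with $\|e^{\bar h(r)}u-K\|_{(r)}\to0$, and $K\neq0$ for some local solution. Hence all local solutions are continuous at $0$ if and only if $\bar h(r)$ has a limit in $(-\infty,+\infty]$ as $r\to0$.

\noindent{\rm(b)} Suppose that $\bar h(r)$ has a finite limit. Then a local solution of \eqref{eq} is continuous at $0$ if and only if the improper integral $\int_0^1e^{\bar h(r)}\,\bar z'(r)\,dr$ converges.
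\end{thm}

Given \eqref{sq}, condition (H1) holds whenever $\omega^2$ is Dini. It also holds when $\omega$ is a small constant and $[V1]_r+[F]_r$ is Dini. The next theorem allows $\omega$ to tend to zero at any rate. Let $h_0=1$ and $h_j=G(Vh_{j-1})$, and define $\kappa_j(r)$ by the identity of formal power series
\[
\log\sum_{j\ge0}(-t)^j\bar h_j(r)=\sum_{j\ge1}\kappa_j(r)t^j .
\]
Thus $\kappa_1=-\bar h$, $\kappa_2=\bar h_2-\frac12(\bar h)^2$, and so on.

\begin{thm}\label{T2}
Let $V$ satisfy \eqref{om} with $\omega(0+)=0$, and assume, as we may after a dilation, that $\omega(1)\le\varepsilon_0/2$. Let $N=\infty$, or let $N\geq1$ be an integer with $\int_0^1\omega(r)^{N+1}dr/r<\infty$. Then $S_N(r)=\sum_{j=1}^N\kappa_j(r)$ is well defined. For every local solution of $Lu+Vu=0$ there is $K$ with
\[
\|e^{-S_N(r)}u-K\|_{(r)}\to0\qquad\text{as }r\to0,
\]
and $K\ne0$ for some local solution. Hence all these solutions are continuous at $0$ if and only if $S_N(r)$ has a limit in $[-\infty,+\infty)$. If the limit is finite and $\int_0^1[F]_r\,dr/r<\infty$, then all local solutions of \eqref{eq} are continuous at $0$.
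\end{thm}

The exponent $N+1$ cannot be increased for any $N$; see Example \ref{exN}. For potentials we can dispense with decay and smallness altogether, and the square Dini condition turns out to be necessary. Put
\[
Q(r)=\int_r^1[V1]_s^2\,\frac{ds}s .
\]

\begin{thm}\label{T3}
Let $V$ be a potential.

\noindent{\rm(a)} Suppose that $V$ is subcritical. Let $u$ be any solution of $Lu+Vu=0$ in $B_1$, and let $U$ be the solution with boundary value $1$. Then for $0<r\le1$,
\begin{equation}\label{two}
\|u\|_{(r)}\le C\|u\|_{L^2(B_1)}\,e^{-\bar h(r)+CQ(r)},\qquad \bar U(r)\ge c\,e^{-\bar h(r)+cQ(r)},
\end{equation}
where $c,C>0$ depend only on $n,\Lambda,\gamma,C_V$.

\noindent{\rm(b)} If $V$ is subcritical, any two of the following statements imply the third:
\begin{itemize}
\item[(i)] $\bar h(r)$ has a finite limit as $r\to0$;
\item[(ii)] $Q(0)<\infty$;
\item[(iii)] all local solutions of $Lu+Vu=0$ are continuous at $0$, and one of them has a nonzero value there.
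\end{itemize}
{\rm(c)} The following are equivalent:
\begin{itemize}
\item[(1)] {\rm(i)} and {\rm(ii)} hold;
\item[(2)] whenever $tV$ is subcritical, all local solutions of $Lu+tVu=0$ are continuous at $0$;
\item[(3)] for one $t>0$ and one $t<0$, $tV$ is subcritical and all local solutions of $Lu+tVu=0$ are continuous at $0$.
\end{itemize}
\end{thm}

The counterpart for classical continuity reads as follows.

\begin{thm}\label{T4}
Let $\Omega$ be a bounded open set, let $V=\dv\vec\Gamma$ be as in \eqref{pot}, and let $h\in W_0^{1,2}(\Omega)$ solve $Lh=V$. The following are equivalent:
\begin{itemize}
\item[(a)] $h$ is continuous in $\Omega$ and $|\nabla h|^2$ belongs to the local Kato class;
\item[(b)] for every $t\in\mathbb R$, every $W^{1,2}_{\rm loc}$ solution of $Lu+tVu=0$ in an open subset of $\Omega$ is continuous;
\item[(c)] near each point of $\Omega$, the equation $Lu+tVu=0$ has a strictly positive continuous $W^{1,2}_{\rm loc}$ solution for two different nonzero values of $t$.
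\end{itemize}
\end{thm}

A condition on the size of $V$ is preserved by $V\mapsto tV$, $|t|\le1$. Therefore Theorems \ref{T3}(c) and \ref{T4} identify the largest class of potentials that any such condition can reach. If $V$ is a function of one sign, then (a) reduces to the Kato condition on $V$.

In the Dini case we also have an a priori estimate. Let $\alpha\in(0,1]$ be the De Giorgi exponent of $L$, with $\alpha=1$ for $L=-\Delta$.

\begin{crl}\label{C1}
Let $0<\beta<\alpha$, and let $V$ satisfy \eqref{om} with $\omega(1)\le\varepsilon_0(n,\Lambda,\beta)$. Suppose that $[V1]_r$ and $[F]_r$ are Dini, and that $u\in W^{1,2}(B_2)$ solves \eqref{eq} in $B_1$. Put $\mathcal N=\|u\|_{W^{1,2}(B_2)}+[F]_1+\int_0^1[F]_s\,ds/s$ and $\eta(s)=\mathcal N[V1]_s+[F]_s$. Then there is $K$ with $|K|\le C\mathcal N$ and
\[
\|u-K\|_{(r)}\le C\Big(\mathcal Nr^\beta+r^\beta\int_r^1\frac{\eta(s)}{s^{1+\beta}}\,ds+\int_0^r\frac{\eta(s)}s\,ds\Big),\qquad 0<r\le1,
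\]
where $C$ depends only on $n,\Lambda,\beta$ and $\int_0^1[V1]_s\,ds/s$.
\end{crl}

\begin{rem}
After a dilation, the hypotheses of \cite[Theorem 1.1]{LWZ}, with Dini moduli $\omega_1,\omega_2$, give \eqref{om} with $\omega(r)=\omega_1(2r)$, and $[F]_r\le C\omega_2(2r)$ for small $r$. For $\vec f$, test their hypothesis with a cut-off function. So the continuity proved there follows already from Corollary \ref{C1}, which needs no decay of $\omega$. For $L=-\Delta$ their estimate has the endpoint exponent $\beta=1$, which we do not claim under our weaker hypothesis.
\end{rem}

Several ingredients have precedents. Asymptotic integration of ordinary differential equations with $L^2$ and $L^p$ perturbations goes back to Hartman and Wintner \cite{HW} and Harris and Lutz \cite{HL}. Exponential asymptotic formulas for elliptic equations are due to Kozlov and Maz'ya \cite{KM} and Kozlov \cite{K}, and under square Dini conditions to Maz'ya and McOwen \cite{MM1,MM2}. Those works perturb a constant coefficient operator by functions, and we borrow their idea of reducing the problem to a dynamical system across scales. The bound $U\ge e^{-h}$ and, for potentials of one sign, two-sided exponential bounds are known; see \cite{GH,GV,FNV}. The new feature of \eqref{two} is the term $Q$, which appears on both sides for an arbitrary subcritical distribution. The logarithmic substitution in Lemma \ref{ric} is taken from \cite{JMV}. The implication (a)$\Rightarrow$(b) of Theorem \ref{T4} rests on a familiar change of unknown, used for Feynman--Kac transforms in \cite{KKK} and the works cited there. What is new in that theorem is the converse.

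Our method is to replace the mean of $u$ on a ball by the value at $0$ of its $L$-harmonic replacement. The increments of this quantity satisfy an exact identity, in which $V1$ enters with its sign and the remainder is quadratic.

We end with three examples. In them $L=-\Delta$, $\ell=\log(e/|x|)$, $\delta>0$ is small, and $\chi\in C_0^\infty(B_1)$ is radial and equals $1$ near $0$. By Hardy's inequality, each $V$ is a subcritical potential and satisfies \eqref{om} with $\omega(0+)=0$. For radial $h$ we have $[\Delta h]_r=r^{1-n/2}\|\nabla h\|_{L^2(B_r)}$.

\begin{ex}
Let $h=\delta\chi\,\ell^{-a}\sin\ell$ with $0<a\le1$, and $V=-\Delta h$. Then $h$ is continuous and $[V1]_r$ is comparable to $\delta\log^{-a}(e/r)$ for small $r$. So $V$ does not satisfy the Dini condition of \cite{LWZ}. It is not in the Kato class either, since $V=\delta|x|^{-2}\ell^{-a}(\sin\ell+(n-2)\cos\ell+O(1/\ell))$ near $0$. If $a>\frac12$, all solutions are continuous at $0$ by Theorem \ref{T1}. If $a\le\frac12$, then $\bar U(r)\to\infty$ by \eqref{two}.
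\end{ex}

\begin{ex}
Conditions (i) and (ii) are not necessary for a single coupling constant. Let $w=\delta\chi\,\ell^{-1/2}\sin\ell$ and $V=\Delta w+|\nabla w|^2$. Then $U=e^w$. Since $S_\infty=\log\bar U$ (see Section 4), Theorem \ref{T2} shows that (iii) holds. But $h=-w+G|\nabla w|^2$ tends to $+\infty$ at $0$. So (i) fails, and (ii) fails by Theorem \ref{T3}(b).
\end{ex}

\begin{ex}
The weight in Theorem \ref{T1}(b) cannot be dropped. Let $h=\delta\chi\,\ell^{-1/4}\sin\sqrt\ell$, $z=\chi\,\ell^{-1/4}\cos\sqrt\ell$, $V=-\Delta h$ and $F=-\Delta z$. Both $h$ and $z$ are continuous, and \eqref{sq} holds. As functions of $\ell$, we have $\bar h=h+O(\ell^{-3/4})$ and $\bar z_\ell=z_\ell+O(\ell^{-5/4})$. Thus
$e^{\bar h}\bar z_\ell=z_\ell-\frac\delta2\ell^{-1}\sin^2\sqrt\ell+O(\ell^{-5/4})$.
The integral diverges, and no local solution is continuous at $0$.
\end{ex}

Section 2 collects notation and properties of harmonic replacements. Section 3 contains the energy estimate and the key lemma. Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1} are proved in Section 4, and Theorems \ref{T3} and \ref{T4} in Section 5. Section 6 shows that Theorem \ref{T2} is sharp.

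\section{Notation and harmonic replacements}

Functions in $W_0^{1,2}$ are extended by zero. We write $|\xi|_A^2=A\xi\cdot\xi$, and $\|\cdot\|$ for the $L^2$ norm. A function $\nu$ is in the local Kato class if $\int_{B_r(x)}|\nu(y)||x-y|^{2-n}dy\to0$ as $r\to0$, locally uniformly in $x$. We use three classical facts.

\smallskip
\noindent(F1) (De Giorgi; see \cite[Chapter 8]{GT}.) If $LH=0$ in $B_r$ and $\rho\le r/2$, then $|H(0)|\le C\|H\|_{(r)}$ and
\[
\sup_{B_\rho}|H-H(0)|+\rho^{1-\frac n2}\|\nabla H\|_{L^2(B_\rho)}\le C(\rho/r)^\alpha r^{1-\frac n2}\|\nabla H\|_{L^2(B_r)}.
\]
(F2) (\cite{LSW}.) The Green function $G_r$ of $L$ in $B_r$ with pole $0$ satisfies $0\le G_r(y)\le C|y|^{2-n}$, and $G_r(y)\ge c|y|^{2-n}$ for $|y|\le r/2$. The upper bound holds for every pole.

\smallskip
\noindent(F3) (\cite{AS,CFG}.) If $\nu$ is in the local Kato class, then $\nu u^2\in L^1_{\rm loc}$ for all $u\in W^{1,2}_{\rm loc}$, and all $W^{1,2}_{\rm loc}$ solutions of $Lu+\nu u=0$ are continuous.

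\smallskip
Fix $\beta\in(0,\alpha)$; except in Corollary \ref{C1} we take $\beta=\alpha/2$. A number $\theta\le\frac18$ with $\tau:=\theta^\beta\le\frac12$ will be chosen in Lemma \ref{step}. Constants $c,C$ may depend on $n,\Lambda,\beta,\theta$, and for subcritical potentials on $\gamma,C_V$. Constants $C_*$ are independent of $\theta$. Put
\[
r_k=\theta^k,\qquad \mu_k=[V1]_{r_k},\qquad f_k=[F]_{r_k}.
\]
Since $[T]_r\le(s/r)^{n/2-1}[T]_s$ for $r\le s$, integrals against $dr/r$ are comparable with the corresponding sums over $k$, up to a shift of the index. For a potential, a cut-off function in \eqref{pot} gives $\mu_k\le CC_V$.

For $u\in W^{1,2}(B_2)$ let $H_ku\in u+W_0^{1,2}(B_{r_k})$ be $L$-harmonic in $B_{r_k}$, and define
\[
m_k(u)=(H_ku)(0),\qquad E_k(u)=r_k^{1-\frac n2}\|\nabla u\|_{L^2(B_{2r_k})}.
\]
We have $\|\nabla H_ku\|_{L^2(B_{r_k})}\le\Lambda\|\nabla u\|_{L^2(B_{r_k})}$, and $\bar u'(r)$ is the mean of $\nabla u\cdot x/r$ over $B_r$. Hence Poincar\'e's inequality and (F1) give
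\begin{equation}\label{mean}
\|u-m_k(u)\|_{(r)}\le CE_k(u)\quad(r_{k+1}\le r\le2r_k),\qquad \int_{r_{k+1}}^{r_k}|\bar u'(r)|\,dr\le CE_k(u).
\end{equation}

\begin{lm}\label{phi}
There is $\varphi_k\in W_0^{1,2}(B_{r_k})$ such that
\begin{equation}\label{inc}
m_{k+1}(u)-m_k(u)=\langle Lu,\varphi_k\rangle\qquad\text{for all }u\in W^{1,2}(B_2).
\end{equation}
It satisfies $0\le\varphi_k\le Cr_k^{2-n}$, and $\varphi_k\ge cr_k^{2-n}$ in $B_{r_k/2}$. For $\psi\in W^{1,2}(B_{r_k})$ we have $\psi\varphi_k\in W_0^{1,2}(B_{r_k})$ and
\begin{equation}\label{mult}
\|\nabla(\psi\varphi_k)\|\le Cr_k^{2-n}\big(r_k^{-1}\|\psi\|_{L^2(B_{r_k})}+\|\nabla\psi\|_{L^2(B_{r_k})}\big).
\end{equation}
In particular $|\langle T,\varphi_k\rangle|\le C[T]_{r_k}$. Likewise, if $|T|\le1$ in $B_1$ and $\varphi=GT$, then $\|\nabla(\psi\varphi)\|\le C\|\psi\|_{W^{1,2}(B_1)}$.
\end{lm}

\begin{proof}
By scaling we may take $k=0$. By \eqref{mean}, $m_1$ is a bounded functional on $W_0^{1,2}(B_1)$. So there is $\varphi_0\in W_0^{1,2}(B_1)$ with $m_1(u)=\int A\nabla u\cdot\nabla\varphi_0$ on that space. Applying this to $u-H_0u$ gives \eqref{inc}.

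If $u=GT$ with $T$ bounded, then
\[
\int T\varphi_0=u(0)-(u-H_1u)(0)=\int T\,(G_1-G_\theta).
\]
Thus $\varphi_0=G_1$ outside $B_\theta$. Moreover $\varphi_0$ is $L$-harmonic in $B_\theta$, because $m_1$ vanishes on $W_0^{1,2}(B_\theta)$. The pointwise bounds follow from (F2) and the maximum principle.

By density it suffices to prove \eqref{mult} for smooth $\psi$. Take $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_\theta$. The functional $m_1$ is monotone and depends only on values in $B_\theta$. Therefore
\[
\int\psi^2|\nabla\varphi_0|_A^2+2\int\psi\varphi_0A\nabla\psi\cdot\nabla\varphi_0=m_1(\psi^2\varphi_0)\le Cm_1(\zeta^2\psi^2)\le C\|\psi\nabla\varphi_0\|\,\|\nabla(\zeta\psi)\|.
\]
As $\varphi_0$ is bounded, this yields $\|\psi\nabla\varphi_0\|\le C\|\psi\|_{W^{1,2}(B_1)}$, and \eqref{mult} follows. The function $\varphi=GT$ is bounded by (F2). For it the same left side equals $\int T\psi^2\varphi\le C\|\psi\|^2$, and we conclude in the same way.
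\end{proof}

From now on we write
\[
x_k=m_k(h),\qquad y_k=m_k(z),\qquad \lambda_k=x_{k+1}-x_k=\langle V1,\varphi_k\rangle .
\]
Then $x_0=0$, $|\lambda_k|\le C\mu_k$, and $y_{k+1}-y_k=\langle F,\varphi_k\rangle$ has modulus at most $Cf_k$.

\section{Energy estimate and key lemma}

We treat two cases together:
\begin{itemize}
\item[(I)] $V$ satisfies \eqref{om}, and we put $\sigma_k=\omega(r_k)$;
\item[(II)] $V$ is a subcritical potential, and we put $\sigma_k=\mu_k$.
\end{itemize}
In both cases $\mu_k\le C\sigma_k$. In case (I), the results of this section and their proofs also apply to complex multiples $tV$ and complex solutions, with $\omega$ replaced by $|t|\omega$.

\begin{lm}[Energy estimate]\label{cac}
In case {\rm(II)}, if $Lv+Vv=T$ in $B_{2\rho}\subset B_1$, then
\[
\|\nabla v\|_{L^2(B_\rho)}\le C_*\big(\rho^{-1}\|v\|_{L^2(B_{2\rho})}+[T]_1\big).
\]
\end{lm}

\begin{proof}
Let $\zeta\in C_0^\infty(B_{2\rho})$ be a standard cut-off function for $B_\rho$, and test with $\zeta^2v$. We have $A\nabla v\cdot\nabla(\zeta^2v)=|\nabla(\zeta v)|_A^2-v^2|\nabla\zeta|_A^2$ and $\langle Vv,\zeta^2v\rangle=\langle V(\zeta v),\zeta v\rangle$. So \eqref{sub} gives
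\[
\gamma\|\nabla(\zeta v)\|^2\le\Lambda\|v\nabla\zeta\|^2+[T]_1\big(\|\nabla(\zeta v)\|+\|v\nabla\zeta\|\big).\qedhere
\]
\end{proof}

\begin{lm}\label{step}
One can choose $\theta$ so that the following holds. If $u$ solves \eqref{eq} in $B_{r_k}$, and $m_j=m_j(u)$, $E_j=E_j(u)$, then
\begin{gather}
\big|m_{k+1}-(1-\lambda_k)m_k-(y_{k+1}-y_k)\big|\le C\sigma_kE_k,\label{s1}\\
E_{k+1}\le\big(\tfrac\tau4+C\sigma_k\big)E_k+C\big(\mu_k|m_k|+f_k\big).\label{s2}
\end{gather}
\end{lm}

\begin{proof}
The hypotheses are invariant under dilations, so we may assume $r_k=1$. Put $v=u-m_k$. Then
\begin{equation}\label{Lu}
Lu=F-m_kV1-Vv,
\end{equation}
and $\|v\|_{W^{1,2}(B_2)}\le CE_k$ by \eqref{mean}. Let $\varphi$ be $\varphi_k$, or $GT$ with $|T|\le1$. We claim that
\begin{equation}\label{rem}
|\langle Vv,\varphi\rangle|\le C\sigma_kE_k .
\end{equation}
In case (I) this follows from \eqref{om}. In case (II) we have $\langle Vv,\varphi\rangle=\langle V1,v\varphi\rangle$, and Lemma \ref{phi} applies. Testing \eqref{Lu} with $\varphi_k$ now gives \eqref{s1}.

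For \eqref{s2}, write $u=H+w$ in $B_1$ with $H=H_ku$. Then $w=G(Lu)$ and $H(0)=m_k$. Put $D=\mu_k|m_k|+f_k$.

In case (I), \eqref{Lu} gives $\|\nabla w\|\le C(D+\sigma_kE_k)$. Hence by (F1),
\[
E_{k+1}\le C_*\theta^\alpha E_k+C(D+\sigma_kE_k).
\]

In case (II) we test \eqref{Lu} with $\varphi=G(\operatorname{sgn}w)$ and use \eqref{rem} to get
\[
\|w\|_{L^1}=\langle Lu,\varphi\rangle\le C(D+\sigma_kE_k).
\]
Also $\|\nabla w\|\le C_*E_k$. By interpolation, $\|w\|\le\epsilon E_k+C_\epsilon(D+\sigma_kE_k)$ for every $\epsilon>0$. Now apply Lemma \ref{cac} with $\rho=2\theta$ to $v=(H-H(0))+w$, which solves $Lv+Vv=F-m_kV1$. Using (F1), we obtain
\[
E_{k+1}\le C_*\theta^{-\frac n2}\|v\|_{L^2(B_{4\theta})}+CD\le C_*\big(\theta^\alpha+\epsilon\theta^{-\frac n2}\big)E_k+C_{\epsilon,\theta}(D+\sigma_kE_k).
\]
Choose $\theta$ with $C_*\theta^\alpha\le\theta^\beta/8$, and then $\epsilon$ with $C_*\epsilon\theta^{-n/2}\le\theta^\beta/8$.
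\end{proof}

The computation of case (I), applied to the equations $Lh=V1$ and $Lz=F$, gives in both cases
\begin{equation}\label{Eh}
E_{k+1}(h)\le\tau E_k(h)+C\mu_k,\qquad E_{k+1}(z)\le\tau E_k(z)+Cf_k .
\end{equation}
Moreover $E_0(h)\le C\mu_0$. The next lemma compares all solutions with a single one.

\begin{lm}[Key lemma]\label{key}
There is $\varepsilon_0>0$ with the following property. Suppose that $\sigma_k\le\varepsilon_0$ for all $k\ge i$. Then $LU+VU=0$ in $B_{r_i}$ has a unique solution $U\in1+W_0^{1,2}(B_{r_i})$. For $k\ge i$, the numbers $M_k=m_k(U)$ are nonzero, and $e_k=E_k(U)/|M_k|$ satisfies
\begin{equation}\label{k1}
e_k\le C\varepsilon_0,\qquad e_{k+1}\le\tau e_k+C\mu_k,\qquad \Big|\frac{M_{k+1}}{M_k}-1+\lambda_k\Big|\le C\sigma_ke_k .
\end{equation}
Let $u$ solve \eqref{eq} in $B_{r_k}$, $k\geq i$, and put $q_j=m_j(u)/M_j$ and $d_j=E_j(u-q_jU)/|M_j|$. Then
\begin{gather}
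d_{k+1}\le\tau d_k+\frac{Cf_k}{|M_k|},\qquad \Big|q_{k+1}-q_k-\frac{y_{k+1}-y_k}{M_{k+1}}\Big|\le C\sigma_kd_k,\label{k2}\\
\|u/M_k-q_k\|_{(r)}\le C(d_k+|q_k|e_k)\qquad\text{for }r_{k+1}\le r\le r_k.\label{k3}
\end{gather}
\end{lm}

\begin{proof}
In case (I), $V$ maps $W_0^{1,2}(B_{r_i})$ to its dual with norm at most $C\varepsilon_0$, so $U$ is given by a Neumann series. In case (II) it is given by the Lax--Milgram theorem. In both cases $M_i=1$ and $e_i\le C\mu_i\le C\varepsilon_0$.

Suppose that $M_k\ne0$ and $e_k\le1$. Then \eqref{s1} gives the last inequality in \eqref{k1}, so $|M_{k+1}/M_k-1|\le C\varepsilon_0\le\frac12$. By \eqref{s2},
\[
e_{k+1}\le2\big(\tfrac\tau4+C\varepsilon_0\big)e_k+C\mu_k\le\tau e_k+C\mu_k\le1
\]
if $\varepsilon_0$ is small. This proves \eqref{k1} by induction.

The function $v=u-q_kU$ solves \eqref{eq}, with $m_k(v)=0$ and $m_{k+1}(v)=(q_{k+1}-q_k)M_{k+1}$. So \eqref{s1} gives the second inequality in \eqref{k2}. By \eqref{s2},
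\[
d_{k+1}\le\frac{E_{k+1}(v)}{|M_{k+1}|}+|q_{k+1}-q_k|\,e_{k+1}\le\big(\tfrac\tau2+C\varepsilon_0\big)d_k+\frac{Cf_k}{|M_k|},
\]
which is the first. Finally, \eqref{k3} follows from \eqref{mean} and $E_k(u)\le|M_k|(d_k+|q_k|e_k)$.
\end{proof}

In case (I), $\theta$ and $\varepsilon_0$ depend only on $n,\Lambda,\beta$. If $V$ is real, all $M_k$ are positive.

\section{Continuity of solutions under decay conditions}

\noindent\textbf{Proof of Theorem \ref{T1}.}

\smallskip
\textbf{Step 1: Summability.} We use case (I) under (H1), and case (II) under (H2). By \eqref{sq}, $(\mu_k)$ and $(f_k)$ belong to $\ell^2$. So we can choose $i$ such that $\sigma_k\le\varepsilon_0$ for $k\geq i$ and $u$ is a solution in $B_{r_i}$.

Suppose that $a_k\ge0$ and $a_{k+1}\le\tau a_k+C(\mu_k+f_k)$ for $k\geq i$. Then
\begin{equation}\label{sum}
\sum_k a_k^2<\infty,\qquad\sum_k\sigma_ka_k<\infty .
\end{equation}
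The first assertion is Young's convolution inequality. Under (H2) the second follows from the Cauchy--Schwarz inequality. Under (H1) it holds because $\sigma_k$ is nonincreasing, so that
\[
\sum_k\sigma_k\sum_{j<k}\tau^{k-1-j}(\mu_j+f_j)\le2\sum_j\sigma_j(\mu_j+f_j)<\infty .
\]
By \eqref{Eh} and \eqref{k1}, we may apply \eqref{sum} to $E_k(h)$, $E_k(z)$ and $e_k$.

\smallskip
\textbf{Step 2: The homogeneous equation.} Put $b_k=M_ke^{x_k}$. By \eqref{k1},
\[
|\log b_{k+1}-\log b_k|=\Big|\log\frac{M_{k+1}}{M_k}+\lambda_k\Big|\le C(\sigma_ke_k+\mu_k^2),
\]
which is summable. So $b_k$ and $1/b_k$ have bounded variation, and $b_k\to b>0$. By \eqref{mean}, $|\bar h(r)-x_k|\le CE_k(h)\to0$ for $r_{k+1}\le r\le r_k$.

If $F=0$, then \eqref{k2} shows that $d_k\to0$ geometrically and that $q_k$ has a limit $q$. By \eqref{k3}, $\|e^{\bar h(r)}u-bq\|_{(r)}\to0$. For $u=U$ we have $q=1$. Hence all local solutions are continuous at $0$ exactly when $e^{-\bar h(r)}$ has a finite limit. This proves (a).

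\smallskip
\textbf{Step 3: The nonhomogeneous equation.} Suppose that $\bar h(r)$ has a finite limit. Then $x_k$ converges and $M_k$ has a positive limit. By \eqref{k2}, we may apply \eqref{sum} to $d_k$. Since $d_k,e_k\to0$, \eqref{k3} shows that $u$ is continuous at $0$ if and only if $q_k$ converges. By \eqref{k2}, this is equivalent to the convergence of $\sum(y_{k+1}-y_k)/M_{k+1}$. By Abel's test, used with $b_k$ and with $1/b_k$, it is equivalent to the convergence of
\begin{equation}\label{ser}
\sum_ke^{x_{k+1}}(y_{k+1}-y_k).
\end{equation}

\textbf{Step 4: Passing to the integral.} Put $\epsilon_k=\bar z(r_k)-y_k$, so that $|\epsilon_k|\le CE_k(z)$. For $r_{k+1}\le r\le r_k$ we have $|\bar h(r)-x_{k+1}|\le C(E_k(h)+\mu_k)$. So by \eqref{mean},
\[
-\int_{r_{k+1}}^{r_k}e^{\bar h}\bar z'\,dr=e^{x_{k+1}}(y_{k+1}-y_k)+\big(e^{x_{k+1}}\epsilon_{k+1}-e^{x_k}\epsilon_k\big)+O\big((E_k(h)+\mu_k)E_k(z)\big).
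\]
The middle terms telescope and $\epsilon_k\to0$, while the last terms are summable. The integral over any part of $[r_{k+1},r_k]$ is $O(E_k(z))$, which tends to $0$. Hence \eqref{ser} converges if and only if $\int_0^1e^{\bar h}\bar z'\,dr$ does. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}

\smallskip
\textbf{Step 1: Complex coupling constants.} Let $\rho_i=\varepsilon_0/\omega(r_i)\ge2$ and $D_i=\{t\in\mathbb C:|t|\le\rho_i\}$. These discs increase with $i$. For $t\in D_i$, Lemma \ref{key} applies to $tV$ from the index $i$ on. Denote the resulting solution by $U^i_t$, and put $M^i_k(t)=m_k(U^i_t)$. The Neumann series shows that these are analytic in $t$ on $D_i$, and that $U_t^0=\sum_j(-t)^jh_j$.

For $t\in D_i$, apply \eqref{k2} with $U=U^{i+1}_t$, $u=U^i_t$ and $F=0$. The initial values satisfy $|q_{i+1}-1|\le C\varepsilon_0$ and $d_{i+1}\le C$. Hence $|q_{k+1}-q_k|\le C\varepsilon_0\tau^{k-i-1}$ for $k>i$. So, for small $\varepsilon_0$, the ratios $q_k=M_k^i/M_k^{i+1}$ stay within $\frac12$ of $1$ and converge uniformly on $D_i$. Therefore the principal logarithms
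\[
g^i_k(t)=\log\frac{M^i_k(t)}{M^{i+1}_k(t)},\qquad k>i,
\]
are analytic and bounded by $1$ on $D_i$, vanish at $t=0$, and converge uniformly on $D_i$ as $k\to\infty$.

\smallskip
\textbf{Step 2: Decomposition by scales.} Let $r_{k+1}<r\le r_k$. By \eqref{mean}, $\bar U^0_t(r)/M^0_k(t)=1+O(e_k(t))$. By \eqref{k1} and $\omega(0+)=0$, we have $e_k(t)\le C\varepsilon_0$ and $e_k(t)\to0$, uniformly on $D_0$. So $p_r(t)=\log\big(\bar U^0_t(r)/M_k^0(t)\big)$ is analytic on $D_0$, and it tends to $0$ uniformly there as $r\to0$. Since $M_k^k=1$,
\[
\log\bar U_t^0(r)=p_r(t)+\sum_{i<k}g^i_k(t)\qquad\text{on }D_0 .
\]
The Taylor series of this function is $\sum_j\kappa_j(r)t^j$. As $\rho_0\ge2$, it converges at $t=1$, and $S_\infty(r)=\log\bar U^0_1(r)$.

\smallskip
\textbf{Step 3: Truncation.} Let $N<\infty$, and put $R(g)=\sum_{j>N}g^{(j)}(0)/j!$. Cauchy's estimates on $D_i$ give
\[
|R(g_k^i)|\le2\big(\omega(r_i)/\varepsilon_0\big)^{N+1},
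\]
which is summable in $i$. For each $i$, $R(g^i_k)$ converges as $k\to\infty$, and $R(p_r)\to0$. By dominated convergence,
\[
S_\infty(r)-S_N(r)=R(p_r)+\sum_{i<k}R(g_k^i)
\]
has a finite limit as $r\to0$. Thus, for $N$ finite or infinite, $e^{-S_N(r)}M^0_k(1)$ has a finite positive limit.

\smallskip
\textbf{Step 4: General solutions.} Apply Lemma \ref{key} with $U=U_1^0$. If $F=0$, then $d_k\to0$ geometrically and $q_k$ converges. So \eqref{k3} gives the asymptotic formula, with $K>0$ for $u=U$. The criterion follows as in Theorem \ref{T1}(a). Finally, suppose that $S_N$ has a finite limit and $\sum f_k<\infty$. Then $M_k$ has a positive limit. By \eqref{k2}, $\sum d_k<\infty$ and $q_k$ converges. So $u$ is continuous at $0$ by \eqref{k3}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{C1}.}
Use Lemma \ref{key} with $i=0$. Since $\sum\mu_k\le C$, \eqref{k1} gives $\sum e_k\le C$ and $c\le M_k\le C$. Then \eqref{k2} gives $\sum d_k\le C\mathcal N$ and $|q_k|\le C\mathcal N$, so $|m_k(u)|\le C\mathcal N$. Lemma \ref{step} now yields
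\[
E_{k+1}\le\tau E_k+C\eta(r_k),\qquad|m_{k+1}-m_k|\le C\big(E_k+\eta(r_k)\big).
\]
So $m_k$ has a limit $K$. For $r_{k+1}\le r\le r_k$, \eqref{mean} gives
\[
\|u-K\|_{(r)}\le C\sum_{j\ge k}\big(E_j+\eta(r_j)\big)\le C\Big(\tau^k\mathcal N+\sum_{j<k}\tau^{k-j}\eta(r_j)+\sum_{j\ge k}\eta(r_j)\Big).
\]
Since $\tau^{k-j}=(r_k/r_j)^\beta$ and $\eta(1)\le C\mathcal N$, this is the stated estimate. \qed

\section{Continuity of solutions for form bounded potentials}

\begin{lm}\label{ric}
Let $V$ be a subcritical potential, and let $U\in1+W_0^{1,2}(B_1)$ solve $LU+VU=0$. Then $U>0$ a.e., $w=\log U$ belongs to $W_0^{1,2}(B_1)$, and
\begin{equation}\label{R}
\langle Lw,\varphi\rangle+\langle V1,\varphi\rangle=\int|\nabla w|_A^2\,\varphi\qquad\text{for all }\varphi\in W_0^{1,2}(B_1)\cap L^\infty.
\end{equation}
Moreover $E_k(w)\le C$ and $\mu_k\le Cr_k^{1-n/2}\|\nabla w\|_{L^2(B_{r_k})}$ for all $k\geq0$.
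\end{lm}

\begin{proof}
By \eqref{sub}, $\|\nabla U\|\le C$. Test with $U^-=\max(-U,0)$. Since $UU^-=-(U^-)^2$, \eqref{sub} gives $U^-=0$.

For $\epsilon>0$ put $w_\epsilon=\log(U+\epsilon)$. Note that $\nabla\frac U{U+\epsilon}=\frac\epsilon{U+\epsilon}\nabla w_\epsilon$. Testing with $\frac1{U+\epsilon}-\frac1{1+\epsilon}$ gives
\[
\int|\nabla w_\epsilon|_A^2=-\int\vec\Gamma\cdot\nabla\Big(\frac U{U+\epsilon}-\frac U{1+\epsilon}\Big)\le\|\vec\Gamma\|_{L^2(B_1)}\big(\|\nabla w_\epsilon\|+\|\nabla U\|\big).
\]
So $w_\epsilon-\log(1+\epsilon)$ is bounded in $W_0^{1,2}(B_1)$. It follows that $w\in W_0^{1,2}(B_1)$ with $\|\nabla w\|\le C$, and that $U>0$ a.e.

Testing with $\varphi/(U+\epsilon)$ gives
\[
\int A\nabla w_\epsilon\cdot\nabla\varphi-\int|\nabla w_\epsilon|_A^2\,\varphi-\int\vec\Gamma\cdot\nabla\frac{\varphi U}{U+\epsilon}=0 .
\]
Since $\nabla w_\epsilon=\frac U{U+\epsilon}\nabla w$, dominated convergence yields \eqref{R}.

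For $\varphi\in C_0^\infty(B_1)$, using $\varphi^2$ in \eqref{R} and then \eqref{pot} gives $\|\varphi\nabla w\|\le C\|\nabla\varphi\|$. With a cut-off function this implies $E_k(w)\le C$ for $k\geq1$; the case $k=0$ was proved above. Finally, for $\varphi\in C_0^\infty(B_r)$, \eqref{R} gives
\[
|\langle V1,\varphi\rangle|\le\Lambda\|\nabla w\|_{L^2(B_r)}\big(\|\nabla\varphi\|+\|\varphi\nabla w\|\big)\le C\|\nabla w\|_{L^2(B_r)}\|\nabla\varphi\|.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
In Steps 1 and 2 let $r_{k+1}<r\le r_k$. Since $\mu_j\le C$ for all $j$, \eqref{Eh} and \eqref{mean} give $|\bar h(r)-x_k|\le C$. Also
\[
c\sum_{j=1}^k\mu_j^2\le Q(r)\le C+C\sum_{j=1}^k\mu_j^2 .
\]

\textbf{Step 1: The upper bound.} Put $Z_j=m_j(u)^2+E_j(u)^2$. Square \eqref{s1} and \eqref{s2}, with $\sigma_j=\mu_j\le C$ and $F=0$, and use $C\mu_j|m_j|E_j\le\frac14E_j^2+C^2\mu_j^2m_j^2$. We obtain
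\[
m_{j+1}^2\le(1-2\lambda_j)m_j^2+\tfrac14E_j^2+C\mu_j^2Z_j,\qquad E_{j+1}^2\le\tfrac14E_j^2+C\mu_j^2Z_j .
\]
Since $\frac12\le1-2\lambda_j+2\lambda_j^2$, it follows that
\[
Z_{j+1}\le(1-2\lambda_j+C\mu_j^2)Z_j\le e^{-2\lambda_j+C\mu_j^2}Z_j .
\]
By Lemma \ref{cac} and \eqref{mean}, $Z_1\le C\|u\|_{L^2(B_1)}^2$. Hence for $k\ge1$,
\[
\|u\|_{(r)}^2\le CZ_k\le C\|u\|_{L^2(B_1)}^2\exp\Big(-2x_k+C\sum_{j=1}^k\mu_j^2\Big).
\]
This is the upper bound in \eqref{two}. For $k=0$ it is trivial.

\smallskip
\textbf{Step 2: The lower bound.} Take $\varphi=\varphi_j$ in \eqref{R}. By Lemmas \ref{phi} and \ref{ric},
\[
m_{j+1}(w+h)-m_j(w+h)=\int|\nabla w|_A^2\,\varphi_j\ge cr_j^{2-n}\int_{B_{r_{j+1}}}|\nabla w|^2\ge c\mu_{j+1}^2 .
\]
As $m_0(w+h)=0$, we get $m_k(w)\ge-x_k+c\sum_{j=1}^k\mu_j^2$. By Jensen's inequality, \eqref{mean} and $E_k(w)\le C$,
\[
\log\bar U(r)\ge\bar w(r)\ge m_k(w)-C\ge-\bar h(r)+cQ(r)-C .
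\]
This completes the proof of (a).

\smallskip
\textbf{Step 3: Proof of (b).} If (i) and (ii) hold, then (iii) follows from Theorem \ref{T1}(a). If (i) and (iii) hold, then $\bar U$ and $\bar h$ are bounded, so $Q$ is bounded by \eqref{two}. If (ii) and (iii) hold, then $e^{-\bar h(r)}$ has a finite limit by Theorem \ref{T1}(a). If this limit were $0$, every local solution would have the value $0$ at the origin. So (i) holds.

\smallskip
\textbf{Step 4: Proof of (c).} Theorem \ref{T1}(a), applied to $tV$, gives (1)$\Rightarrow$(2). Taking $|t|$ small gives (2)$\Rightarrow$(3). Assume (3), with coupling constants $t_1<0<t_2$. The corresponding solutions with boundary value $1$ have bounded means. So \eqref{two} gives
\[
-t_2\bar h(r)+ct_2^2Q(r)\le C,\qquad|t_1|\bar h(r)+ct_1^2Q(r)\le C .
\]
Divide by $t_2$ and $|t_1|$ respectively, and add. This gives (ii). By Theorem \ref{T1}(a), both $e^{-t_1\bar h(r)}$ and $e^{-t_2\bar h(r)}$ have finite limits, and (i) follows. \qed

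\medskip
For Theorem \ref{T4} we use two standard facts of potential theory, and include their proofs. Equations and inequalities are tested with bounded, compactly supported $W^{1,2}$ functions.

\begin{lm}\label{kato}
Let $0\le\nu\in L^1_{\rm loc}$ and $\Psi\in W^{1,2}_{\rm loc}$.
\begin{itemize}
\item[(1)] If $\Psi$ is continuous and $L\Psi\ge\nu$, then $\nu$ is in the local Kato class.
\item[(2)] If $\nu$ is in the local Kato class and $L\Psi=\pm\nu$, then $\Psi$ is continuous.
\end{itemize}
\end{lm}

\begin{proof}
(1) Apply Lemma \ref{phi} to the balls $B_{\theta^k\rho}(x)$ and sum over $k$. By the maximum principle,
\[
c\int_{B_{\rho/2}(x)}\frac{\nu(y)}{|x-y|^{n-2}}\,dy\le\sup_k\big(m_k(\Psi)-m_0(\Psi)\big)\le\operatorname*{osc}_{B_\rho(x)}\Psi .
\]
The right side tends to $0$ with $\rho$, locally uniformly in $x$.

(2) Work in a small ball. The Green potentials of $\nu_j=\min(\nu,j)$ are continuous. By (F2) and the Kato condition, they converge uniformly. Since $\nu_j\to\nu$ in $L^1$, they also converge in $W_0^{1,2}$. The limit is continuous and differs from $\pm\Psi$ by an $L$-harmonic function.
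\end{proof}

\noindent\textbf{Proof of Theorem \ref{T4}.}

\smallskip
(a)$\Rightarrow$(b). Let $u$ be a solution, and put $v=e^{th}u$. By (F3), $u\nabla h\in L^2_{\rm loc}$, so $v\in W^{1,2}_{\rm loc}$. For $\zeta\in C_0^\infty$, test the equation with $\varphi=e^{-th}\zeta$. Since $u\varphi\in W^{1,2}$, we have $\langle Vu,\varphi\rangle=\int A\nabla h\cdot\nabla(u\varphi)$. Expanding the derivatives, the terms containing $\nabla(v\zeta)$ cancel, and we are left with
\[
\int e^{-2th}\big(A\nabla v\cdot\nabla\zeta-t^2|\nabla h|_A^2\,v\zeta\big)=0 .
\]
By (F3), applied locally to the matrix $e^{-2th}A$, the function $v$ is continuous. Hence so is $u$.

\smallskip
(b)$\Rightarrow$(c). Fix a ball $B\Subset\Omega$, and take $t>0$ so small that $\pm tV$ are subcritical in $B$. Let $U_\pm$ be the corresponding solutions in $B$ with boundary value $1$. They are continuous by (b). By Lemma \ref{ric}, $\log U_++\log U_-$ belongs to $W_0^{1,2}(B)$ and is a supersolution of $L$. So it is nonnegative, that is, $U_+U_-\ge1$. Therefore $U_+$ and $U_-$ are strictly positive.

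\smallskip
(c)$\Rightarrow$(a). Let $u_1,u_2$ be positive continuous solutions in a small ball, for nonzero constants $t_1<t_2$. Put $p_j=t_j^{-1}\log u_j$. Testing with $\varphi/u_j$ gives $Lp_j=t_j|\nabla p_j|_A^2-V$. Hence $Y=p_2-p_1$ satisfies
\[
LY=t_2|\nabla p_1+\nabla Y|_A^2-t_1|\nabla p_1|_A^2\ge\frac{t_2-t_1}2|\nabla p_1|_A^2-a|\nabla Y|_A^2,\qquad a=|t_2|+\frac{2t_2^2}{t_2-t_1}.
\]
The function $\Psi=-e^{-aY}$ is continuous. In a smaller ball,
\[
L\Psi=ae^{-aY}\big(LY+a|\nabla Y|_A^2\big)\ge c|\nabla p_1|_A^2 .
\]
By Lemma \ref{kato}(1), $|\nabla p_1|^2$ is in the local Kato class.

The function $P=h+p_1$ solves $LP=t_1|\nabla p_1|_A^2$. By Lemma \ref{kato}(2) it is continuous, and hence so is $h$. Moreover $L(-P^2)=2|\nabla P|_A^2-2t_1P|\nabla p_1|_A^2$. So, locally and for large $C$,
\[
L(C\Psi-P^2)\ge|\nabla P|_A^2+|\nabla p_1|_A^2\ge\tfrac12|\nabla h|_A^2 .
\]
By Lemma \ref{kato}(1), $|\nabla h|^2$ is in the local Kato class. \qed

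\section{Additional observations and remarks}

The last example shows that the exponent $N+1$ in Theorem \ref{T2} is optimal among operators satisfying \eqref{om}. In particular, no fixed truncation of the series decides continuity for all $\omega$ with $\omega(0+)=0$.

\begin{ex}\label{exN}
Let $L=-\Delta$, $N\ge1$, $a=1/(N+1)$ and $\ell=\log(e/|x|)$. For small $\delta>0$ put
\[
\xi=\delta\ell^{-a}(2+\cos\ell),\qquad b=\delta\ell^{-a}\cos\ell\cdot\frac{1-\xi}{1-\xi^N},\qquad
V\psi=\dv\Big(\xi\nabla\psi-b\,\psi\frac x{|x|^2}\Big).
\]
By Hardy's inequality, \eqref{om} holds with $\omega(r)=C\delta\log^{-a}(e/r)$. So $\int_0^1\omega(r)^p\,dr/r<\infty$ for every $p>N+1$.

For $|t|\le2$, the solution of $-\Delta u+tVu=0$ in $B_1$ with boundary value $1$ is
\[
U_t=\exp\int_1^\ell\frac{tb(s)}{1-t\xi(s)}\,ds .
\]
Indeed, this function is in $W^{1,2}(B_1)$, and its flux $(1-t\xi)\nabla U_t+tbU_t\,x/|x|^2$ vanishes. As $b\to0$ at the origin, the ratio of $\bar U_t(r)$ to the value of $U_t$ on $\partial B_r$ tends to $1$, uniformly for $|t|\le2$. By Cauchy's formula, $\kappa_j(r)=\int_1^\ell b\,\xi^{j-1}ds+o(1)$, where now $\ell=\log(e/r)$. Therefore
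\[
S_N(r)=\delta\int_1^\ell s^{-a}\cos s\,ds+o(1)
\]
has a finite limit. On the other hand,
\[
\log U_1=\int_1^\ell\frac{\delta s^{-a}\cos s}{1-\xi^N}\,ds=\delta^{N+1}\int_1^\ell\frac{\cos s\,(2+\cos s)^N}s\,ds+O(1)\longrightarrow+\infty,
\]
because $\cos s\,(2+\cos s)^N$ has positive mean. So $U_1$ is not continuous at $0$.
\end{ex}

\begin{rem}
For one fixed subcritical potential, our results give an exact criterion when $Q(0)<\infty$, or when \eqref{om} holds with $\omega(0+)=0$. Without either condition we prove only the two-sided estimate \eqref{two}, whose constants $c$ and $C$ differ, and its consequences in Theorem \ref{T3}(b). The characterizations in Theorems \ref{T3}(c) and \ref{T4} hold for all potentials.
\end{rem}

\end{document}
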